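# Consecutive cycle lengths in digraphs of given dichromatic number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Ma and Zang proved that a digraph of dichromatic number greater than $k$ has directed cycles of every length modulo $k$. We prove that, for all large $k$, it has directed cycles of $k$ *consecutive* lengths. We also show that, for $2\le r\le k+1$, the largest dichromatic number of a digraph with no directed cycle of length $r$ modulo $k$ is $r+o(k)$. It is exactly $r-1$ when $r\ge(1/2+o(1))k$, and it is $\Theta(k/\log k)$ when $r=2$.

## 1. Introduction

Digraphs are finite and have no loops or parallel arcs. Paths and cycles are directed. A *digon* is a cycle of length 2, and an *oriented graph* is a digraph without digons. A *dicolouring* is a vertex colouring with no monochromatic cycle. The least number of colours in a dicolouring is the *dichromatic number* $\vec\chi(D)$, also called the acyclic chromatic number.

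### Previous results

Chen, Ma and Zang [4] proved that, for $k\ge2$ and any $r$, a digraph with no cycle of length $r$ modulo $k$ satisfies $\vec\chi(D)\le k$.

For undirected graphs, residues have since been replaced by consecutive lengths.

- Gao, Huo, Liu and Ma [7] proved a conjecture of Sudakov and Verstraëte: chromatic number at least $k+2$ forces $k$ consecutive cycle lengths.
- Gao, Huo and Ma [8] showed that chromatic number $k+1\ge7$ suffices, unless some block is $K_{k+1}$.
- Kostochka, Sudakov and Verstraëte [9] obtained superlinearly many consecutive lengths when a fixed clique is excluded.

The minimum-degree theorems behind [7, 8] have no directed analogue, because large minimum out-degree does not even force an even cycle [12].

For digraphs, Cordero-Michel and Galeana-Sánchez [5] gave better bounds under stronger hypotheses. For example, they showed that $\vec\chi\le\lfloor (c-1)/(g-1)\rfloor+1$ if all cycle lengths lie in $[g,c]$. Steiner [11] found subdivisions with congruence constraints in digraphs of sufficiently large dichromatic number. To my knowledge, $k$ has remained the best bound under the hypothesis of [4].

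### New results

Call a digraph **$k$-gapped** if no $k$ consecutive integers are all lengths of its cycles. A digraph that misses a residue modulo $k$ is $k$-gapped.

**Theorem 1.** *For all sufficiently large $k$, every $k$-gapped digraph satisfies $\vec\chi(D)\le k$.*

The complete digraph on $k$ vertices shows that this is sharp. The statement fails for $k=2$, as the bidirected 5-cycle shows. I have not computed the threshold on $k$. Applied to bidirected graphs, Theorem 1 gives the result of [7] quoted above for large $k$.

**Theorem 2.** *Let $\varepsilon>0$, let $k\ge k_0(\varepsilon)$, and let $2\le r\le k+1$. Let $D$ be a $k$-gapped digraph with no cycle of length exactly $r$. Then*

*(i) $\vec\chi(D)\le r+\varepsilon k$;*

*(ii) $\vec\chi(D)\le r-1$ if $r\ge(1/2+\varepsilon)k$.*

Theorem 1 follows with $\varepsilon=1/10$, since a $k$-gapped digraph misses some length $r\in[2,k+1]$.

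**Theorem 3.** *For every $k\ge2$, every $k$-gapped digraph satisfies $\vec\chi(D)\le2k+2$. Every $k$-gapped oriented graph satisfies $\vec\chi(D)=O(k/\log k)$.*

In particular, oriented graphs of circumference $c$ have dichromatic number $O(c/\log c)$, where the bound in [5] gives $\lceil c/2\rceil$.

For $2\le r\le k+1$, let $f(r,k)$ be the largest dichromatic number of a digraph with no cycle of length $r$ modulo $k$. The theorem of [4] says that $f(r,k)\le k$.

**Corollary 4.** *For $k\ge k_0(\varepsilon)$ we have $r-1\le f(r,k)\le r+\varepsilon k$, and $f(r,k)=r-1$ whenever $r\ge(1/2+\varepsilon)k$. Moreover, $f(2,k)=\Theta(k/\log k)$.*

The upper bounds follow from Theorems 2 and 3. The lower bounds come from the complete digraph on $r-1$ vertices and from a $k$-vertex tournament whose acyclic sets have size $O(\log k)$ [6].

Section 7 is a short supplement that extends the other main theorem of [4], on proper colourings, to circular colourings.

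### Conventions

We identify a vertex set with the subdigraph it induces. A set is *strong* if it is nonempty and strongly connected. An arc is *inside* a set if both its ends lie in that set. A vertex $v\notin B$ is *attached* to $B$ if it has both an in-neighbour and an out-neighbour in $B$.

We use three standard facts.

- The dichromatic number of a digraph is the maximum over its strong components.
- The vertex set of a path with no forward chord is dicoloured by alternating two colours.
- If the vertices can be ordered so that each has fewer than $d$ later out-neighbours, then $d$ colours suffice.

## 2. Closures and levels

The first lemma adapts an argument of Mészáros and Steiner [10].

**Lemma 5.** *Every strong set $B_0$ in a digraph $H$ lies in a strong set $B$ with the following two properties. First, $\vec\chi(B\setminus B_0)\le2$. Second, every cycle meeting both $B$ and $H-B$ contains a vertex attached to $B$.*

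We call such a set $B$ a *closure* of $B_0$ in $H$.

*Proof.* Take a maximal strong set $B\supseteq B_0$ with $\vec\chi(B\setminus B_0)\le2$. Suppose the second property fails. Then $H-B$ has a path $x_1\dots x_p$ of unattached vertices such that $x_1$ has an in-neighbour in $B$ and $x_p$ has an out-neighbour in $B$.

Take a shortest such path. It has no forward chord, and $p\ge2$. Among its vertices, only $x_1$ has an in-neighbour in $B$, and only $x_p$ has an out-neighbour in $B$. Hence every cycle in $B\cup\{x_1,\dots,x_p\}$ that meets the path uses an arc $x_ix_{i+1}$. Colouring the path alternately therefore extends the 2-dicolouring of $B\setminus B_0$. This contradicts maximality. ∎

The next lemma uses breadth-first levels, as in [1].

**Lemma 6.** *Let $D$ be $k$-gapped, where $k\ge2$. Then $\vec\chi(D)\le2k+2$. Moreover, some set $Y$ containing no path on $k$ vertices satisfies $\vec\chi(D)\le4\vec\chi(Y)+2$.*

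*Proof.* We may assume that $D$ is strong. Let $B_0=\emptyset$ and let $N_0$ consist of one vertex. Recursively, let $B_{i+1}$ be a closure of the strong set $B_i\cup N_i$, and let $N_{i+1}$ be the set of vertices attached to $B_{i+1}$. Since $D$ is strong, these sets exhaust $D$.

Put $s=\max_i\vec\chi(N_i)$. Dicolour each set $B_{i+1}\setminus(B_i\cup N_i)$ from one fixed palette of two colours. Dicolour each $N_i$ from one of two further palettes of size $s$, according to the parity of $i$.

Suppose a cycle is monochromatic, and let $i$ be least such that it meets $B_{i+1}$. Its colour does not occur on $N_{i+1}$, so it lies in $B_{i+1}\setminus B_i$. This is impossible. Thus $\vec\chi(D)\le2\vec\chi(X)+2$ for a strong component $X$ of some $N_i$. If $i=0$ we are done, so assume $i\ge1$.

Fix $x\in X$. For each $v\in X$, all $x$–$v$ paths in $X$ can be closed into cycles by the same route through $B_i$. Hence

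$$\text{the lengths of the $x$–$v$ paths in $X$ do not include $k$ consecutive integers.}\tag{1}$$

Let $d(v)$ be the distance from $x$ to $v$ in $X$. Order $X$ so that $d$ is nondecreasing, and let $\ell(v)$ be the greatest length of an increasing $x$–$v$ path.

We claim that increasing $x$–$v$ paths have every length in $[d(v),\ell(v)]$. A shortest path gives the length $d(v)$. If $u$ precedes $v$ on a longest increasing path, then $d(u)\le d(v)$, and induction gives all lengths in $[d(u)+1,\ell(v)]$. This proves the claim.

By (1), $\ell(v)\le d(v)+k-2$. So every increasing arc $uv$ satisfies
$$1\le\ell(v)-\ell(u)\le d(v)+k-2-d(u)\le k-1.$$
Every cycle has an increasing arc, so $\ell \bmod k$ is a dicolouring of $X$. This proves the first assertion.

Suppose a level $\{v:d(v)=j\}$ contains a path $v_1\dots v_k$. Following a shortest path from $x$ to $v_i$ and continuing to $v_k$, for $i=1,\dots,k$, contradicts (1). Giving even and odd levels disjoint palettes shows that $\vec\chi(X)\le2\vec\chi(Y)$ for some level $Y$. ∎

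## 3. From small sets to the whole digraph

The next proposition plays the role that the results of [9] play for graphs. Case 2 of its proof uses the idea of inserting forward ears into a linear order, taken from [4].

**Proposition 7.** *Let $w,s$ be positive integers. Suppose that $H$ has no path on $k$ vertices, and that every set of at most $w$ vertices has dichromatic number at most $s$. Then*
$$\vec\chi(H)\le N:=\lfloor(3k/w+2)(s+6)\rfloor+w+1.$$

*Proof.* A *ladder* is a possibly empty sequence $(A_1,\dots,A_m)$ of disjoint strong sets such that:

- $A_{i-1}\cup A_i$ is strong for each $i\ge2$;
- for each $i\ge3$, the set $A_i$ contains a path $P_i$ on at least $w$ vertices whose first vertex has an in-neighbour in $A_{i-2}$ and whose last vertex has an out-neighbour in $A_{i-1}$.

In a ladder, some path runs successively through $P_3,A_2,A_4,P_6,A_5,A_7,P_9,\dots$ and contains every $P_{3j}$. Hence $\lfloor m/3\rfloor w<k$, and so $m<3k/w+2$.

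We prove the following statement, whose case $m=0$ is the proposition.

> Let $(A_1,\dots,A_m)$ be a ladder, let $Y$ be a set disjoint from it, and let $\Pi_1,\dots,\Pi_m\subseteq[N]$ be palettes of size at most $s+6$. Then $Y$ has a dicolouring from $[N]$ in which, for each $i$, no vertex attached to $A_i$ has a colour in $\Pi_i$.

Use induction on $|Y|$ and then on $m$. We may assume that $Y$ is strong. If $m\ge1$, we may also assume that some vertex of $Y$ is attached to $A_m$, since otherwise we can drop $A_m$. Call a colour *fresh* if it lies in no $\Pi_i$.

**Case 1: some strong $B_0\subseteq Y$ with $\vec\chi(B_0)\le s+4$ extends the ladder as its next term.**

Let $B$ be a closure of $B_0$ in $Y$. It also extends the ladder, so $(m+1)(s+6)\le N$. Dicolour $B$ from a set $\Pi_{m+1}$ of $s+6$ fresh colours. Apply induction to $Y\setminus B$ with the ladder $(A_1,\dots,A_m,B)$. By Lemma 5, the two colourings combine to give the required dicolouring.

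**Case 2: there is no such $B_0$.**

Then $m\ge2$, since otherwise a single vertex would serve as $B_0$. Let $S$ and $T$ be the sets of vertices of $Y$ attached to $A_{m-1}$ and to $A_m$, respectively.

Every $S$–$T$ path in $Y$ has fewer than $w$ vertices. To see this, suppose otherwise and take a shortest one with at least $w$ vertices. It has no forward chord after its first $w$ vertices, so its vertex set has dichromatic number at most $s+2$. Adding a shortest path in $Y$ from its last vertex to its first gives a set $B_0$ as in Case 1.

Choose a largest linearly ordered set $W\subseteq Y$ in which every vertex lies on an increasing $S$–$T$ path within $W$. It may be empty. Label $x\in W$ by the greatest number of vertices on an increasing path from $S$ to $x$. These labels lie in $[w-1]$. They give a colouring of $W$ with $w-1$ fresh colours in which no increasing arc is monochromatic.

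Define $\pi:Y\to W\cup\{\pm\infty\}$ as follows. For $x\in W$, put $\pi(x)=x$. For $y\notin W$, put $\pi(y)=+\infty$ if $y$ can reach $T$ in $Y\setminus W$. Otherwise, let $\pi(y)$ be the largest $x\in W$ that $y$ reaches by a path in $Y$ meeting $W$ only at $x$. If there is no such $x$, put $\pi(y)=-\infty$. Write $Y_x=\pi^{-1}(x)$.

Every arc $yz$ in $Y$ with $\pi(y)<\pi(z)$ has both ends in $W$. Indeed, $y\in W$ by the definition of $\pi$. If $z\notin W$, the new vertices of the path defining $\pi(z)$ could be inserted immediately after $y$, enlarging $W$.

Similarly, $S\setminus W\subseteq Y_{-\infty}$, since otherwise a path could be inserted at the beginning of the order. By definition, $T\setminus W\subseteq Y_{+\infty}$.

A cycle meeting two classes of $\pi$ therefore contains an increasing arc of $W$, and so is not monochromatic. It suffices to dicolour each class separately, keeping the colours on $W$.

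The set $A'=A_{m-1}\cup A_m\cup W$ is strong, so $(A_1,\dots,A_{m-2},A')$ is a ladder.

- The class $Y_{-\infty}$ avoids $T$. Apply induction with this shorter ladder and last palette $\Pi_{m-1}$.
- The class $Y_{+\infty}$ avoids $S$. Do the same with last palette $\Pi_m$.
- For $x\in W$, take a closure $B$ of $\{x\}$ in $Y_x$. Dicolour $B-x$ with two fresh colours different from that of $x$. Apply induction to $Y_x\setminus B$ with the ladder $(A_1,\dots,A_{m-2},A'\cup B)$, taking these three colours as the last palette. Lemma 5 shows that this dicolours $Y_x$.

The fresh colours required are available because $m(s+6)+w+1\le N$. ∎

Lemma 6 and Proposition 7 give the following bound. If $D$ is $k$-gapped and every set of at most $w$ vertices has dichromatic number at most $s$, then
$$\vec\chi(D)\le4(3k/w+2)(s+6)+4w+6.\tag{2}$$

**Proof of Theorem 3.** The first assertion is in Lemma 6. An $n$-vertex oriented graph has an acyclic set of size at least $\log_2n$. Removing such sets repeatedly shows that its dichromatic number is $O(n/\log n)$. Apply (2) with $w=\lceil\sqrt k\rceil$ and $s=O(\sqrt k/\log k)$. ∎

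## 4. Dense sets and the proof of Theorem 2(i)

Two vertices are *mates* if they form a digon. A set $K$ is *dense* if each of its vertices has at least $0.9|K|$ mates in $K$. Any two vertices of a dense set $K$ have at least $0.8|K|$ common mates in $K$.

**Lemma 8.** *For every $\alpha\in(0,1)$ there is $\delta\in(0,\alpha]$ such that, for large $k$, every $k$-gapped digraph with no dense set of size at least $\delta k$ has dichromatic number at most $\alpha k$.*

*Proof.* Take a large integer $a$ and put $\delta=30^{-a}/a$. A set $S$ of size at least $\delta k$ is not dense. So there are $v\in S$ and $S'\subseteq S-v$, with $|S'|\ge|S|/30$, such that $v$ has no out-neighbour in $S'$ or has no in-neighbour in $S'$.

Starting from any set of size at least $k/a$, we can repeat this step $a$ times. The $a$ chosen vertices form an acyclic set. Hence every set of at most $k$ vertices has dichromatic number at most $2k/a$. Now (2), with $w=\lceil\alpha k/8\rceil$, gives the result when $a$ and then $k$ are large. ∎

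**Lemma 9.** *Let $K$ be dense with $|K|\ge100$. Let $K'\subseteq K$ have size at least $|K|/2$, and let $u,v\in K\setminus K'$. For every $1\le j\le|K'|$ there is a $u$–$v$ path (a cycle if $u=v$) with exactly $j$ internal vertices, all in $K'$. In particular, $K$ has cycles of all lengths from $2$ to $|K|$.*

*Proof.* We construct sequences from $u$ to $v$ in which consecutive vertices are mates. For $j\le|K|/4$, choose the vertices greedily. Each choice excludes fewer than $0.2|K|+j<|K'|$ vertices.

Once $j\ge\lfloor|K|/4\rfloor$, the sequence contains more than $0.1|K|$ disjoint consecutive pairs. Any unused vertex of $K'$ is then a mate of both vertices of some pair, and can be inserted between them. ∎

### Setting for Theorem 2

We may assume that $\varepsilon\le1/10$ and that $D$ is strong. Put $\gamma=\varepsilon/10$ and $\alpha=\gamma/10^4$, and take $\delta$ from Lemma 8. Define
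$$M=\lceil2/\delta\rceil,\qquad \sigma=\frac{\delta}{4M^2},\qquad L=3M+3,\qquad b=ML+1.$$
Let $k$ be large in terms of these constants.

If $r\le\delta k$, then Lemma 9 excludes dense sets of size at least $\delta k$, and Lemma 8 gives (i). So assume $r>\delta k$.

Consider families of dense sets of size at least $\delta k$ whose pairwise intersections have size at most $\sigma k$. Let $\mathcal Q$ be maximal among such families whose members also have size at least $(1-\gamma)r$. Extend it to a maximal family $\mathcal K$ without this extra requirement. Call the members of $\mathcal K$ *clusters*.

Every dense set of size at least $\delta k$ meets some cluster in more than $\sigma k$ vertices. Lemma 8 therefore gives:
$$\text{if $|Z\cap K|\le\sigma k$ for every cluster $K$, then $\vec\chi(Z)\le\alpha k$.}\tag{3}$$

**Lemma 10.** *Suppose a cycle $C$ has distinct arcs $e_1,\dots,e_j$ inside distinct clusters $K_1,\dots,K_j$, respectively. Then $j<M$ and $\sum_i|K_i|\le k+\delta k$. If $|C|\le r$, then also $\sum_i|K_i|\le r+\delta k$.*

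*Proof.* It suffices to prove the bounds on the sum for $j\le M$, because $M$ clusters have total size at least $2k$.

Deleting $e_1,\dots,e_j$ from $C$ leaves $j$ paths. Process the clusters in turn. When processing $K_i$, consider each of the $j$ paths that has more than three vertices in $K_i$. Delete everything strictly between its first and last vertices in $K_i$. At most $3M$ vertices of $K_i$ now remain on the paths. Repair each break with a different unused common mate in $K_i$.

Each round introduces at most $M$ vertices and does not increase the length. We obtain a cycle $C'$ through all the $e_i$, with $|C'|\le|C|$, that has at most $3M+M^2$ vertices in each $K_i$.

Let $K_i'$ consist of the vertices of $K_i$ lying neither on $C'$ nor in another $K_l$. These sets are disjoint, each satisfies $|K_i'|\ge|K_i|/2$, and $\sum|K_i'|\ge\sum|K_i|-\delta k$. By Lemma 9, each $e_i$ can be kept or replaced by a path through any prescribed number of vertices of $K_i'$.

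Thus $D$ has cycles of all lengths from $|C'|$ to $|C'|+\sum|K_i'|$. Both bounds follow, since $D$ is $k$-gapped and has no cycle of length $r$. ∎

Given $U\subseteq V(D)$, call a cluster $K$ *live* if $|K\cap U|>\sigma k$.

**Lemma 11.** *Suppose $U\ne\emptyset$ and every vertex of $U$ lies in a live cluster. Then there are a nonempty set $T\subseteq U$, a set $W\supseteq T$ with $|W|\le r+\delta k$, and a path $P^*$ in $D-T$ on at most $b$ vertices, such that:*

*(a) every out-neighbour in $U$ of a vertex of $T$ lies in $T$ or on $P^*$;*

*(b) every live cluster meeting $T$ is contained in $W$;*

*(c) the last vertex $z$ of $P^*$ reaches each vertex of $T$ by a path of length at most $b$ that meets $P^*$ only at $z$.*

*Proof.* Consider paths $P$ in $D$ that end in $U$ and are concatenations $P_1\cdots P_j$ of the following kind. Each $P_i$ has length between $1$ and $L$, its last arc $e_i$ is inside a cluster $K_i$, and the clusters $K_i$ are distinct. Such a path exists with $j=1$.

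Choose one with $j$ maximum, and let $z$ be its last vertex. Let $P^*$ consist of the last $\min(j,M)$ of the paths $P_i$.

For $y\notin P$, let $d(y)$ be the least length of a $z$–$y$ path meeting $P$ only at $z$. Let $R=\{y\notin P:d(y)<\infty\}$. Every out-neighbour on $P$ of a vertex of $R\cup\{z\}$ lies on $P^*$. Otherwise some cycle would contain $M$ of the arcs $e_i$, contrary to Lemma 10.

Suppose a cluster $K$ contains a vertex $y\in R$. At most $b$ mates of $y$ lie on $P$. So every vertex of $K$ shares with $y$ a common mate outside $P$. Consequently,
$$K\cap P\subseteq P^*\quad\text{and}\quad d(x)\le d(y)+2\ \text{ for all }x\in K\setminus P.\tag{4}$$

Let $\mathcal S_n$ be the family of live clusters containing a vertex $y\notin P$ with $d(y)\le n$.

Every $K\in\mathcal S_{L-2}$ is one of the $K_i$. Otherwise, extend $P$ by a shortest possible path to a vertex $y\in K\setminus P$. Choose $u\in(K\cap U)\setminus P$ different from $y$, and continue to $u$ through a common mate in $K\setminus P$. This contradicts the maximality of $j$. By (4), the arc $e_i$ of each member of $\mathcal S_{L-2}$ lies on $P^*$, so $|\mathcal S_{L-2}|\le M$.

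A live cluster containing $z$ belongs to $\mathcal S_1$. Thus $\mathcal S_1\subseteq\mathcal S_4\subseteq\dots\subseteq\mathcal S_{3M+1}$ are $M+1$ nonempty families of size at most $M$. Hence $\mathcal S_n=\mathcal S_{n+3}$ for some $n\le3M-2$. Put
$$W=\bigcup\mathcal S_n,\qquad T=(W\cap U)\setminus P.$$

By (4), $T$ is nonempty and $d\le n+2$ on $T$. This gives (b) and (c). An out-neighbour in $U\setminus P$ of a vertex of $T$ lies in a member of $\mathcal S_{n+3}=\mathcal S_n$. This gives (a).

Finally, take the least $i$ with $K_i\in\mathcal S_n$. The tail of $e_i$ has a mate in $K_i\setminus P$. By (4), there is a cycle of length at most $b+L\le r$ containing the arcs $e_l$ of all $K_l\in\mathcal S_n$. Lemma 10 gives $|W|\le r+\delta k$. ∎

**Proof of Theorem 2(i).** Start with $U=V(D)$. Repeatedly delete from $U$ a vertex that either lies in no live cluster or has at most $r+\delta k+b$ out-neighbours in $U$. By Lemma 11, this process empties $U$.

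Let $Z$ be the set of vertices deleted for the first reason. When the first vertex of $Z\cap K$ was deleted, the cluster $K$ was not live. So $|Z\cap K|\le\sigma k$ for every cluster $K$, and (3) applies. Colouring the other vertices greedily with new colours gives
$$\vec\chi(D)\le\alpha k+r+\delta k+b+1\le r+\varepsilon k.\qquad∎$$

## 5. Reusing the colours of $Z$

For an exact bound, the colours spent on $Z$ must also be used on or next to every large cluster. The following lemma achieves this. It does not involve cycle lengths.

**Lemma 12.** *Let $D$ be strong, and let $\mathcal G$ be a family of disjoint vertex sets. Assume that $G$ and $G-v$ are strong whenever $v\in G\in\mathcal G$, and that no cycle has arcs inside two different members of $\mathcal G$.*

*For each $G\in\mathcal G$, let $F_G\subseteq G\subseteq G^*$, where $G^*$ contains every vertex that has an in-neighbour and a different out-neighbour in $F_G$. Let $Z$ satisfy $\vec\chi(Z)\le s$ and $|F_G\setminus Z|\ge18s+12$ for all $G$.*

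*Then some set containing $Z$ has a dicolouring with $18s$ colours in which every colour appears on every $G^*$.*

*Proof.* Add a root $\rho$, joined by a digon to one vertex. This preserves the hypotheses.

For $x\ne y$, say that $x$ *dominates* $y$ if every $\rho$–$y$ path contains $x$. Say that $x$ *post-dominates* $y$ if every $y$–$\rho$ path contains $x$. We use the standard facts that domination is a strict partial order and that the dominators of any vertex form a chain.

For $y\ne\rho$, let $p(y)$ be the last dominator on a $\rho$–$y$ path. It does not depend on the path, and the edges $yp(y)$ form a tree. Define $p'(y)$ dually, that is, with all arcs reversed. An arc $xy$ is a *back arc* if $y$ dominates $x$ or $x$ post-dominates $y$.

**Step 1: reserving vertices.**

Call $v\in G$ a *forced entry* if there is a set $X$ of at most two vertices outside $G$ such that $D-X$ has a path from $\rho$ to $G$, and all such paths first meet $G$ at $v$. We show that $G$ has at most five forced entries. General bounds of this kind appear in [2].

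Let $v_1,\dots,v_n$ be forced entries, with corresponding sets $X_i$. Let $P_i$ be a $\rho$–$v_i$ path in $D-X_i$ meeting $G$ only at $v_i$. For $j\ne i$, the path $P_i$ meets $X_j$. Let $u_i(j)$ be its last vertex in $X_j$. Say that $j$ *splits* a pair $\{i,l\}$ of other indices if $u_i(j)\ne u_l(j)$.

Let $i,j,l$ be distinct, and suppose $u_l(j)$ is at or after $u_l(i)$ on $P_l$. Then $u_l(j)\notin P_i$. Otherwise, following $P_i$ to this vertex and then following $P_l$ would avoid $X_i$ and enter $G$ at $v_l$. So $j$ splits $\{i,l\}$.

It follows that at least two members of every triple split the remaining pair. Each index splits at most $(n-1)^2/4$ pairs. Hence $2\binom n3\le n(n-1)^2/4$, which gives $n\le5$.

Remove from a copy of $F_G$ the forced entries and the dually defined forced exits. Since $G$ is strong, all its vertices have the same dominators outside $G$. Let $d_G$ be the last of these, and define $d'_G$ dually. Whenever $d_G$ has exactly one out-neighbour in the remaining set, or $d'_G$ has exactly one in-neighbour there, remove that neighbour. This removes at most two more vertices.

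Choose $18s$ of the remaining vertices outside $Z$, and call them *reserved*. Each reserved $v\in G$ has the following properties and their duals.

- **(R1)** Let $X$ be a set of at most two vertices outside $G$. If $D-X$ has a $\rho$–$v$ path, it has one whose last arc is inside $G$.
- **(R2)** The vertex $v$ dominates no vertex of $G$.
- **(R3)** If $p(v)\notin G$ and $p(v)v$ is an arc, then $p(v)$ has another out-neighbour in $F_G$.

For (R1) and (R2), enter $G$ at a vertex other than $v$, and use that $G$ and $G-v$ are strong. For (R3), note that $p(v)=d_G$.

**Step 2: short paths between reserved vertices.**

Let $v\in G$ and $v'\in G'$ be reserved, with $G\ne G'$. Suppose either that $vv'$ is an arc and $X=\emptyset$, or that $vzv'$ is a path with $z\notin G\cup G'$ and $X=\{z\}$. Then
$$\text{in $D-X$, every $\rho$–$v$ path contains $v'$, or every $v'$–$\rho$ path contains $v$.}\tag{5}$$

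Otherwise, (R1) and its dual give arcs $uv$ inside $G$ and $v'u'$ inside $G'$, together with a walk from $u'$ through $\rho$ to $u$ that avoids $X\cup\{v,v'\}$. This yields a cycle containing both arcs, a contradiction.

In particular, every arc between reserved vertices of different members of $\mathcal G$ is a back arc.

**Step 3: neighbours of a vertex of $Z$.**

Let $z\in Z$, and let $v\in G$ be reserved with $z\notin G^*$. Call $v$ a *relevant in-neighbour* of $z$ if $vz$ is an arc and $z$ does not dominate $v$. Define *relevant out-neighbours* dually.

We claim that $z$ has at most three relevant in-neighbours or at most three relevant out-neighbours. Suppose it has four of each, and consider the sixteen pairs $(v,v')$ consisting of one of each kind.

If $v$ and $v'$ lie in the same $G$, then $v=v'$, because $z\notin G^*$. There are at most four such pairs. Every other pair satisfies (5) with $X=\{z\}$. We show that, for each $v\in G$, at most one $v'\notin G$ satisfies the first alternative of (5). Together with the dual statement, this gives the contradiction $16\le4+4+4$.

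Suppose two vertices $v_1,v_2$ both satisfy it. They dominate $v$ in $D-z$, where $v$ is reachable from $\rho$. So we may assume that $v_1$ dominates $v_2$ in $D-z$. Let $v_2\in G_2$.

By (R1), $D-z$ has a $\rho$–$v_2$ path $P$ whose last arc is inside $G_2$, and a $\rho$–$v$ path $P'$ whose last arc is inside $G$. The part of $P'$ after $v_2$ is disjoint from $P$, since otherwise $v$ could be reached without $v_2$. Thus $z\,v_1Pv_2P'v\,z$ is a cycle with arcs inside both $G_2$ and $G$. This contradiction proves the claim.

Give $z$ the type *in* if it has at most three relevant in-neighbours, and the type *out* otherwise.

**Step 4: the colouring.**

Use the colour set $[s]\times\{\text{in},\text{out}\}\times[9]$. In each $G$, assign these colours bijectively to the reserved vertices as *tentative* colours.

Fix an $s$-dicolouring of $Z$. For $z\in Z$, consider the nine colours whose first two coordinates are its colour in this dicolouring and its type. Exclude the tentative colours of its at most three relevant neighbours of that type. Also exclude the tentative colours of $p(z)$ and $p'(z)$, if these vertices are reserved. At least four colours remain.

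The edges $zp(z)$ and $zp'(z)$ within $Z$ form a union of two forests, which is 3-degenerate. Colour this graph properly from the remaining lists.

Now process the reserved vertices in order of nondecreasing distance from $\rho$. Give $v\in G$ its tentative colour unless that colour already appears on $G^*$. In that case leave $v$ uncoloured.

Every colour now appears on every $G^*$. Also, a coloured reserved vertex of $G$ shares its colour with no other vertex of $G$, and with no vertex of $Z\cap G^*$.

**Step 5: there is no monochromatic cycle.**

Suppose $C$ is one. It contains a reserved vertex. We first show that it contains a back arc.

If all vertices of $C$ are reserved, this follows from Step 2. Otherwise, suppose the colour of $C$ has type *in*. Take an arc $vz$ of $C$ with $v\in G$ reserved and $z\in Z$. Then $z\notin G^*$, and $v$ is not a relevant in-neighbour of $z$. So $z$ dominates $v$. The type *out* is dual.

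Next we prove the following statement. Its dual has the same proof.

> $(*)$ Suppose $xy$ is an arc of $C$ and $y$ dominates $x$. Then $y$ dominates all other vertices of $C$, and they are all reserved. If $v\in G$ is the successor of $y$ on $C$, then $y$ has an out-neighbour in $F_G-v$.

Every $u\in C-y$ reaches $x$ without passing through $y$, so $y$ dominates $u$. A $\rho$–$y$ path therefore avoids $C-y$. Extending it along $C$ shows that $p(u)\in C$. By Step 4, $u\notin Z$. Finally, $p(v)=y\notin G$, so (R3) applies. This proves $(*)$.

In the situation of $(*)$, suppose $|C|\ge3$, and let $v'$ follow $v$ on $C$. By Step 2, $vv'$ is a back arc. The vertex $v'$ does not dominate $v$, as a $\rho$–$y$ path followed by the arc $yv$ shows. So $v$ post-dominates $v'$.

By the dual of $(*)$, the vertex $y$ is reserved, say $y\in G'$, and $v$ has an in-neighbour in $G'-y$. By (R2), that in-neighbour is reachable from $\rho$ without $y$. This contradicts the fact that $y$ dominates $v$.

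This argument and its dual show that $C$ is a digon. Its vertices are a reserved vertex $v\in G$ and a vertex $y$ that dominates or post-dominates $v$. By $(*)$ or its dual, $y\in G^*$. Hence $y\notin Z$, and $y$ is reserved.

By Step 2, $vy$ is a back arc. If $y$ post-dominates $v$, then $v$ does not post-dominate $y$, so $y$ dominates $v$. Thus $y$ dominates $v$ in either case. It is therefore closer to $\rho$ and was coloured first. But then $v$ would have been left uncoloured. ∎

## 6. Proof of Theorem 2(ii)

Keep the setting of Section 4, and assume $r\ge(1/2+\varepsilon)k$. Two members of $\mathcal Q$ have total size at least $2(1-\gamma)r>k+\delta k$. By Lemma 10,
$$\text{no cycle has distinct arcs inside two different members of $\mathcal Q$.}\tag{6}$$

### Making the large clusters disjoint

The incidence graph between $\mathcal Q$ and $V(D)$ is a forest. To see this, suppose it has a shortest cycle $Q_1x_1Q_2x_2\dots Q_jx_j$, with indices taken modulo $j$. Among these sets, $Q_i$ meets only $Q_{i-1}$ and $Q_{i+1}$, each in at most $\sigma k$ vertices. So $x_{i-1}$ and $x_i$ have a common mate $y_i\in Q_i$ that lies in no other $Q_l$. The cycle $y_1x_1y_2x_2\dots y_jx_j$ contradicts (6).

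Root each tree of this forest at an element of $V(D)$. Let $G_Q$ be $Q$ with its parent removed. The sets $G_Q$ are disjoint. By the existence of common mates, each is strong and remains strong after deleting any vertex.

### Enlarging a large cluster

Fix $Q\in\mathcal Q$.

**Claim A.** *If disjoint paths have all their ends in $Q$ and at most $r/10$ vertices in total, then their union with $Q$ has at most $r-1$ vertices.*

*Proof.* If there are no paths, apply Lemma 9. Otherwise, use common mates in $Q$ to join them into one path $P$ on at most $r/5$ vertices. Closing $P$ through $Q\setminus P$ by Lemma 9 gives cycles of all lengths from $|V(P)|+1$ to $|Q\cup V(P)|$. None of these lengths is $r$. ∎

Take a maximal family of disjoint paths $ueu'$ with $u,u'\in Q$ and $e\notin Q$. Call these paths *ears*. There are at most $\gamma r$ ears, since $\lfloor\gamma r\rfloor+1$ of them would contradict Claim A. Let $E$ be the set of their middle vertices. Claim A gives $|Q|+|E|\le r-1$.

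Let $F$ be $G_Q$ with the ends of all ears removed, and put $h=2b+2$. Perform the following operation as long as possible, but at most $h$ times. If some $e\in E$ has at most $3h$ in-neighbours in $F$, or at most $3h$ out-neighbours in $F$, remove that set of neighbours from $F$ and remove $e$ from $E$.

For the final sets, write $F_Q=F$ and $Q^*=Q\cup E$. Then
$$|Q^*|\le r-1,\qquad |F_Q|\ge(1-3\gamma)r-1-3h^2\ge0.9r.$$
The maximality of the family of ears and the removal rule give:
$$\text{every vertex with an in-neighbour and a different out-neighbour in $F_Q$ lies in $Q^*$.}\tag{7}$$

**Claim B.** *If a cycle $C$ has at most $h$ vertices and has an arc inside $Q$, then $|Q^*\cup V(C)|\le r-1$.*

*Proof.* If the operation was performed $h$ times, then $|Q^*|\le r-1-h$ and we are done. Otherwise, every $e\in E$ has more than $3h$ in-neighbours and more than $3h$ out-neighbours in $F_Q$.

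Consider the ears with middle vertex in $E\setminus V(C)$. At most $h$ of them meet $C$. Greedily give each of those two new ends in $F_Q\setminus V(C)$, with all new ends distinct. The ears under consideration are now disjoint from each other and from $C$. Apply Claim A to them and to the path obtained from $C$ by deleting an arc inside $Q$. ∎

### The deletion process

Put $s=\lfloor\alpha k\rfloor$ and $t=18s$. Start with $U=V(D)$, and repeatedly delete a vertex $v\in U$ for one of the following reasons.

1. It lies in no live cluster.
2. It has at most $r-2-t$ out-neighbours in $U$.
3. For some $Q\in\mathcal Q$, we have $v\in Q$ and $|Q^*\cup(N^+(v)\cap U)|\le r-1$.

**Claim C.** *The process empties $U$.*

*Proof.* Suppose it stops with $U\ne\emptyset$. Take $T,W,P^*$ and $z$ from Lemma 11. Every vertex of $T$ has at least $r-1-t-b$ out-neighbours in $T$. Since $|W|\le r+\delta k$ and $k\le2r$, we have $(1-40\alpha)r\le|T|\le2r$, and
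$$|W\setminus(N^+(y)\cap T)|\le40\alpha r\quad\text{for every }y\in T.\tag{8}$$

Delete from a copy of $T$ the vertices that have more than $r/100$ non-in-neighbours in $T$. By (8), there are at most $8000\alpha r$ of them. At least $(1-\gamma)r$ vertices remain, each with at most $r/100+40\alpha r$ non-mates in $T$. So the remaining set is dense.

By the maximality of $\mathcal Q$, this set meets some $Q\in\mathcal Q$ in more than $\sigma k$ vertices. Thus $Q$ is live and meets $T$, so $Q\subseteq W$. By (8), every vertex of $T$ has at least $0.8r$ out-neighbours in $F_Q\cap T$.

Take a path from $z$ to $Q\cap T$ as in Lemma 11(c). Let $q$ be its first vertex in $Q$ after $z$. Choose $v\in F_Q\cap T$ different from $q$.

By (7), every out-neighbour of $v$ in $T$ lies in $Q^*$. By Lemma 11(a), its other out-neighbours in $U$ lie on $P^*$. If $v$ has no out-neighbour on $P^*$, then rule 3 applies to $v$.

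Otherwise, let $y$ be the first out-neighbour of $v$ on $P^*$. Follow $P^*$ from $y$ to $z$, and continue to $q$. Then go to $v$ through a common mate in $Q\setminus P^*$, and return to $y$. This cycle has at most $2b+2=h$ vertices. It has an arc inside $Q$, and it contains all out-neighbours of $v$ on $P^*$. By Claim B, rule 3 again applies to $v$. Either way, the process has not stopped. ∎

### The final colouring

Let $Z$ be the set of vertices deleted by rule 1. As in the proof of (i), $Z$ meets each cluster in at most $\sigma k$ vertices. Hence $\vec\chi(Z)\le s$ by (3), and
$$|F_Q\setminus Z|\ge0.9r-\sigma k\ge18s+12.$$

By (6) and (7), Lemma 12 applies to the sets $F_Q\subseteq G_Q\subseteq Q^*$. It dicolours a superset of $Z$ with $t$ colours, and it colours at least $t$ vertices of every $Q^*$.

Each uncoloured vertex $v$ has at most $r-2-t$ uncoloured out-neighbours deleted after it. This is immediate if $v$ was deleted by rule 2. If it was deleted by rule 3, those out-neighbours lie in a set of size at most $r-1$ that also contains $v$ and at least $t$ coloured vertices.

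The uncoloured vertices can therefore be dicoloured with $r-1-t$ new colours. Hence $\vec\chi(D)\le r-1$. This completes the proofs of Theorems 2 and 1. ∎

## 7. A supplement on proper colourings

The other main theorem of [4] says that a strong digraph with no cycle of length $1$ modulo $k$ has a proper $k$-colouring. It is the case $d=1$ of the next proposition. The undirected version follows from a theorem of Zhu [13]. The minimisation in the proof is in the spirit of the coherent cyclic orders of Bessy and Thomassé [3].

**Proposition 13.** *Let $k\ge2d\ge2$. Suppose a strong digraph has no cycle $C$ with $d|C|\bmod k\in\{1,\dots,2d-1\}$. Then there is a map $c:V\to\mathbb Z_k$ such that $c(v)-c(u)\in\{d,\dots,k-d\}$ for every arc $uv$.*

*Proof.* Summing cycles that cover all arcs gives a positive circulation $\mu$. For $c:V\to\mathbb Z_k$, let $\lambda(uv)\in\{0,\dots,k-1\}$ be the residue of $c(v)-c(u)-d$. Choose $c$ to minimise $\sum_e\mu(e)\lambda(e)$.

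We claim that every arc $uv$ lies on a cycle of $\lambda$-weight less than $k$. Otherwise, put
$$g(x)=\max\{0,\ k-\lambda(uv)-\operatorname{dist}_\lambda(v,x)\}.$$
The numbers $\lambda(xy)+g(y)-g(x)$ are nonnegative and have the same $\mu$-weighted sum as $\lambda$. The one belonging to $uv$ equals $k$. Their residues are the weights for the map $c+g$, which therefore has a smaller sum. This proves the claim.

A cycle $C$ of weight less than $k$ has weight $(-d|C|)\bmod k$. By hypothesis, this is at most $k-2d$. So $\lambda(e)\le k-2d$ for every arc $e$, as required. ∎

Two questions remain open. Does Theorem 1 hold for every $k\ge3$? Does Theorem 2(ii) hold for every $r\ge\varepsilon k$?
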